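\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\MCG}{Mod}

\begin{document}

\title[Critical points of Torelli Lefschetz fibrations]
{Torelli Lefschetz fibrations with a prescribed number of critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $g\geq 3$, $h\geq 2$ and $2\leq n\leq 2(g-2)(h-1)$, we construct infinitely many fiber sum indecomposable, relatively minimal, genus $g$ Lefschetz fibrations over a genus $h$ surface that have exactly $n$ critical points and whose monodromy groups are irreducible subgroups of the Torelli group. The lower bound on $n$ is optimal. The upper bound has the optimal order of magnitude, and is exactly optimal for a class of fibrations that includes all those with disjoint vanishing cycles. We also show that the Johnson kernel supports no Lefschetz fibration, while for $g\geq 3$ every term of the Johnson filtration supports indecomposable surface bundles.
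\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to\Sigma_h$ be a relatively minimal Lefschetz fibration with fiber $\Sigma_g$ and with $n\geq 1$ critical points. We call $f$ a \emph{Torelli fibration} if its monodromy acts trivially on $H_1(\Sigma_g;\Z)$. The total space then has Euler characteristic $4(g-1)(h-1)+n$ and signature $-n$. So the geography problem for Torelli fibrations asks which triples $(g,h,n)$ occur, and which of them occur for fibrations that are not built from simpler ones.

Baykur and Margalit \cite{BM} determined the possible pairs $(g,h)$: fiber sum indecomposable Torelli fibrations exist exactly when $g\geq 3$ and $h\geq 2$. Their examples have $n=2h-2$, whatever the value of $g$, and their monodromy is supported in a subsurface of genus two. In the other direction, Endo and Kotschick \cite{EK} (see also \cite{Li}) proved that every Torelli fibration satisfies
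\begin{equation}\label{eq:EK}
n\leq 6(g-1)(h-1).
\end{equation}
Our main theorem shows that \eqref{eq:EK} has the right order of magnitude in both genera. We call a group of mapping classes \emph{irreducible} if no essential simple closed curve has a finite orbit under it.

\begin{thm}\label{main}
Let $g\geq 3$ and $h\geq 2$. For every integer $n$ with
\[ 2\leq n\leq 2(g-2)(h-1) \]
there are infinitely many pairwise nonisomorphic genus $g$ Torelli fibrations over $\Sigma_h$ that have exactly $n$ critical points, are fiber sum indecomposable, and have irreducible monodromy group.
\end{thm}

Irreducibility implies that these fibrations are not section sums of fibrations with positive fiber genera either.

The construction starts from a one-commutator relation on the three-holed torus (Lemma~\ref{relation}), which we apply in many disjoint subsurfaces at once. For instance, when $g$ is even it gives a factorization
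\[ \bigl(T_{c_1}T_{c_3}^2T_{c_5}^2\cdots T_{c_{g-3}}^2T_{c_{g-1}}\bigr)^2\,[B,A]\,[B',A']=1 \]
in the Torelli group, where $c_j$ is a curve cutting off the first $j$ handles of $\Sigma_g$. This prescribes a fibration over $\Sigma_2$ with $2g-4$ critical points. We then cut the base along curves and reglue by high powers of separating twists.

The next theorem addresses the sharpness of Theorem~\ref{main}. Recall that the Johnson kernel $\K(\Sigma_g)$ is the group generated by the separating Dehn twists.

\begin{thm}\label{sharp}
Let $f$ be a genus $g\geq 3$ Torelli fibration over $\Sigma_h$, $h\geq 2$, with $n\geq1$ critical points.
\begin{enumerate}
\item We have $n\geq 2$, and the monodromy group of $f$ is not contained in $\K(\Sigma_g)$.
\item Suppose that the monodromy preserves a multicurve $C$, and that each vanishing cycle either belongs to $C$ or lies in a component of $\Sigma_g\setminus C$ of genus at most two. Then $n\leq 2(g-2)(h-1)$, and this bound is attained for all $g$ and $h$.
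\end{enumerate}
\end{thm}

Part (1) follows quickly from work of Johnson and Morita. It deals with the one term of the Johnson filtration that was left undecided in \cite{BM}. Part (2) applies whenever the vanishing cycles are pairwise disjoint, and whenever $g=3$ and the monodromy is reducible. We have not been able to remove its hypothesis. Thus it remains open whether any Torelli fibration has $2(g-2)(h-1)<n\leq 6(g-1)(h-1)$.

Baykur and Margalit also found Lefschetz fibrations, on infinitely many homotopy types of $4$-manifolds, that are not fiber sums of holomorphic ones. To do so they left the Torelli group and distinguished the total spaces by their first homology. One can in fact stay inside the Torelli group.

\begin{thm}\label{homotopy}
If $n\geq 2h-2$, the fibrations in Theorem~\ref{main} can be chosen to have pairwise homotopy inequivalent total spaces. None of them is a fiber sum of holomorphic Lefschetz fibrations.
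\end{thm}

Finally we turn to surface bundles. In \cite{BM}, indecomposable bundles are constructed with monodromy in the Torelli group for $g\geq 4$, and in any term $\N_k(\Sigma_g)$ of the Johnson filtration for $g\geq 9$. It is noted there that nonexplicit examples of the second kind, which go back to Crisp and Farb, exist for $g\geq4$. The case $g=3$ is left open even for the Torelli group. We obtain the whole range.

\begin{thm}\label{bundles}
Let $g,h\geq 2$ and $k\geq 1$. There is a fiber sum indecomposable $\Sigma_g$-bundle over $\Sigma_h$ with monodromy in $\N_k(\Sigma_g)$ if and only if $g\geq 3$.
\end{thm}

\section{Background}

Here we fix conventions and state the known results that we use.

\subsection{Curves and Torelli groups}
A \emph{curve} in $\Sigma_g$ is an isotopy class of essential simple closed curves, and a \emph{multicurve} is a set of pairwise disjoint curves. Two multicurves \emph{cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. A \emph{handle} is a subsurface homeomorphic to a one-holed torus. We write $T_c$ for the right Dehn twist about $c$, and $[A,B]=ABA^{-1}B^{-1}$. The Torelli group is $\I(\Sigma_g)$. The Johnson filtration starts with $\N_1=\I$ and $\N_2=\K$, and $\N_k$ contains the $k$th term of the lower central series of $\I$.

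We need the following standard facts.
\begin{itemize}
\item[(C1)] If $z$ is separating and $\phi\in\I(\Sigma_g)$, then $\phi(z)$ either equals or crosses $z$. (Distinct disjoint separating curves induce distinct splittings of homology.)
\item[(C2)] Let $\tau$ be a product of twists of the same sign about disjoint curves, one of which crosses $x$. Then $\tau(x)$ crosses $x$ \cite[Proposition 3.4]{FM}.
\item[(C3)] An element of $\I(\Sigma_g)$ that preserves a multicurve fixes each of its curves, with orientation \cite{Ivanov}.
\item[(C4)] Let $\psi$ be a pseudo-Anosov map of a subsurface $R$ and let $c$ be a nonperipheral curve in $R$. Fix a curve $x$ that cannot be isotoped off $R$. For all large $k$ the curve $\psi^k(c)$ crosses $x$, and if $x\subset R$ then the two curves fill $R$ \cite{MM1}.
\end{itemize}

\subsection{Annular projections}
If the multicurves $x$ and $y$ cross the curve $z$, let $d_z(x,y)$ be the diameter of the union of their projections to the annular complex of $z$ \cite{MM2}. It is invariant under homeomorphisms, satisfies the triangle inequality, and has the following properties.
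\begin{itemize}
\item[(P1)] It is bounded above in terms of $i(x,y)$, independently of $z$ \cite{MM2,Watanabe}.
\item[(P2)] We have $d_z(x,T_z^N(y))\to\infty$ as $|N|\to\infty$.
\item[(P3)] There is a constant $K_0$ such that $\min\{d_y(x,z),d_z(x,y)\}\leq K_0$ for all pairwise crossing curves $x,y,z$ \cite{Behrstock}.
\end{itemize}

\subsection{Lefschetz fibrations and monodromy}
From now on we allow the base $P$ of a fibration to have boundary, and the critical set to be empty. Let $P^\circ$ be the complement of the critical values. A path in $P^\circ$ determines an isotopy class of diffeomorphisms between the fibers over its ends, which we call \emph{transport}. We compose paths from right to left, so that the monodromy is a homomorphism. By the \emph{vanishing cycles} in a fiber we mean those obtained by transport along all possible paths. By (C2), a curve with finite orbit under the monodromy is disjoint from every vanishing cycle.

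A relation
\[ T_{c_1}\cdots T_{c_n}[A_1,B_1]\cdots[A_h,B_h]=w \]
in $\MCG(\Sigma_g)$ prescribes a relatively minimal fibration with $n$ critical points over a genus $h$ surface with one boundary component, with boundary monodromy $w$. If $w=1$ it closes up to a fibration over $\Sigma_h$.

Suppose that a relation of this form holds in the mapping class group of a surface of positive genus with one boundary component $\delta$, with $h\geq1$ and $w=T_\delta^{-m}$. Capping $\delta$ gives a fibration with a section of self-intersection $m$, and the adjunction bound of Baykur, Korkmaz and Monden \cite{BKM} states that
\begin{equation}\label{eq:section}
m\leq 2h-2.
\end{equation}

\subsection{Fiber sum indecomposability}
A fibration over $\Sigma_h$ is \emph{fiber sum indecomposable} if in every fiber sum decomposition one summand is the trivial bundle over $S^2$. Equivalently, no homotopically nontrivial separating simple loop in $\Sigma_h^\circ$ has trivial monodromy. This is the Fiber Sum Criterion of \cite{BM}.

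\section{Construction of Lefschetz fibrations}

We first derive the basic relation and use it to build fibrations over surfaces with boundary. We then glue these together to prove Theorem~\ref{main}. The proofs of Theorems~\ref{sharp} and~\ref{homotopy} come last.

\subsection{A relation on the three-holed torus}

For $k=2$ the relation below is the familiar disk-pushing relation that underlies the examples in \cite{BM}. For $k=3$ we read it off from a configuration of elliptic curves due to Hirzebruch \cite{Hirzebruch}.

\begin{lemma}\label{relation}
Let $Y$ be a torus with $k\in\{2,3\}$ boundary components $\delta_1,\dots,\delta_k$, and let $Q\subset Y$ be a handle with boundary $e$. There are $A,B\in\MCG(Y)$ such that:
\begin{itemize}
\item[(a)] $[A,B]=T_{\delta_1}\cdots T_{\delta_k}T_e^{-1}$;
\item[(b)] $A$ and $B$ become trivial when all the $\delta_i$ are capped with disks;
\item[(c)] $A$ and $B$ freely generate a free group, in which the stabilizer of $e$ is $\langle[A,B]\rangle$, and under which every curve in $Q$, including $e$, has infinite orbit.
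\end{itemize}
These properties persist if $A$ and $B$ are multiplied by powers of the $T_{\delta_i}$.
\end{lemma}

\begin{proof}
We treat $k=3$. For $k=2$, omit the third disk below.

Let $\zeta=e^{\pi i/3}$ and $E=\mathbb{C}/\Z[\zeta]$. Since $\zeta$ and $1-\zeta$ are units of $\Z[\zeta]$, the three mutual distances between the points $0$, $x$, $\zeta x$ of $E$ are equal. Fix a small $\epsilon>0$, and let $E_0$ be the one-holed torus of points at distance at least $\epsilon$ from $0$. For $x\in E_0$, the disks of radius $\epsilon/3$ about $0$, $x$, $\zeta x$ are disjoint. Identify $Y$ with the complement of these disks when $x=\epsilon$, and $e$ with the boundary of the disk $D$ of radius $2\epsilon$ about $0$.

As $x$ travels along a loop in $E_0$, move the three disks by translations. Isotopy extension gives a homomorphism $\pi_1(E_0,\epsilon)\to\MCG(Y)$ whose image satisfies (b). The motion along $\partial E_0$ is realized by rotating $D$ through a full turn, while rotating each small disk about its center through a full turn in the opposite direction. Thus $\partial E_0$ maps to $(T_{\delta_1}T_{\delta_2}T_{\delta_3}T_e^{-1})^{\pm1}$. The images $A,B$ of a suitably ordered standard basis of $\pi_1(E_0)$ therefore satisfy (a).

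Now collapse the first two disks to marked points and fill in the third. Our homomorphism becomes the point-pushing map of $\pi_1(E\setminus\{0\})$. This map is injective \cite[Theorem 4.6]{FM}, so $A$ and $B$ generate freely. Its image contains a pseudo-Anosov class \cite{Kra}, and the curves in $Q$ remain essential in the twice-marked torus, so they have infinite orbits. An element of $\langle A,B\rangle$ that fixes $e$ commutes with $[A,B]$ by (a), and hence is a power of $[A,B]$. Finally, the $T_{\delta_i}$ are central and die under both capping operations, which gives the last statement.
\end{proof}

If $Y\subset\Sigma_g$ and every $\delta_i$ is separating, then $A,B\in\I(\Sigma_g)$. Indeed, by (b) they act trivially on $H_1(Y)$ modulo the boundary classes, and these classes vanish in $\Sigma_g$.

\subsection{Pieces}
Consider a fibration over a compact connected surface $P$ with nonempty boundary and $\chi(P)<0$. Suppose that one fiber over each boundary component $\gamma$ is identified with $\Sigma_g$, and that all transports between these marked fibers lie in $\I(\Sigma_g)$. Let $w_\gamma$ be the monodromy around $\gamma$, with the boundary orientation. We call the fibration a \emph{piece} if it is equipped with separating curves $z_\gamma$ and a monodromy invariant multicurve $M_P$ satisfying the following conditions.
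\begin{itemize}
\item[(G1)] Each $w_\gamma$ is nontrivial and fixes $z_\gamma$. In particular $z_\gamma$ is defined in every fiber over $\gamma$.
\item[(G2)] The vanishing cycles belong to $M_P$. Each $z_\gamma$ crosses $M_P$, and crosses every vanishing cycle.
\item[(G3)] For every essential simple arc in $P^\circ$ from $\gamma$ to $\gamma'$, possibly with $\gamma=\gamma'$, the transport of $z_\gamma$ crosses $z_{\gamma'}$.
\end{itemize}
We call $(w_\gamma,z_\gamma)$ the \emph{label} of $\gamma$. We will use two kinds of pieces.

A \emph{block} is a genus two subsurface $W\subset\Sigma_g$ with one or two boundary components, each essential and separating, together with an ordered pair of disjoint handles $Q,Q'\subset W$. We call $Q$ \emph{active} and $Q'$ \emph{passive}. A \emph{system} is a nonempty collection of disjoint blocks $(W_j,Q_j,Q_j')$. Its \emph{weight} $v$ is the total number of boundary components of the $W_j$, with parallel components counted separately.

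Given a system, let $V$ be the multicurve formed by the $\partial W_j$, and let $R$ be the complement of all the handles $Q_j,Q_j'$. The curves of $V$ are nonperipheral in $R$. A curve $z\subset R$ is \emph{admissible} if it separates $\Sigma_g$ and fills $R$ together with each single curve of $V$. Admissible curves exist by (C4). Set
\[ w=\prod_j T_{\partial Q_j}T_{\partial Q_j'}^{-1}. \]

\begin{lemma}[Torus pieces]\label{torus}
Given a system of weight $v$, an admissible curve $z$, and $m\geq1$, there is a piece over the $m$-holed torus that has $mv$ critical points and all of whose labels are $(w,z)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{relation} to $Q_j\subset W_j\setminus Q_j'$ to obtain $A_j,B_j\in\I(\Sigma_g)$. Let $A=\prod A_j$ and $B=\prod B_j$, and let $\tau$ be the product of the $v$ boundary twists of the $W_j$. Part (a) of that lemma gives
\[ \tau\,[B,A]=w. \]
This prescribes a fibration with $v$ critical points over a one-holed torus $P_1$. Pull it back to a connected $m$-fold cyclic cover $P\to P_1$. The surface $P$ is an $m$-holed torus. Conditions (G1) and (G2) hold with $M_P=V$.

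Let $\eta$ be an essential simple arc in $P^\circ$. Slide its endpoints to the marked fibers and project it to a loop in $P_1^\circ$. The twists about $V$ commute with $A$ and $B$. So the transport along $\eta$ is $\phi=u(A,B)\tau'$, where the word $u$ represents this loop in $\pi_1(P_1)$ and $\tau'$ is a product of powers of twists about $V$. By (C1) it suffices to show that $\phi(z)\neq z$.

Suppose that $\phi(z)=z$. Since $\phi$ also fixes the curves of $V$, it preserves $R$, and so it fixes $\partial Q_1$ by (C3). Hence $u(A_1,B_1)$ fixes $\partial Q_1$, and $u$ is a power of the boundary word by Lemma~\ref{relation}(c). Thus $\eta$ is homotopic into $\partial P$ in the unpunctured surface $P$. Being simple, it cuts off a disk from $P$. This disk contains a critical value, because $\eta$ is essential in $P^\circ$. The monodromy around the disk is then a nonempty product of twists of the same sign about curves of $V$, and it fixes $z$. This contradicts (C2).
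\end{proof}

For the second kind of piece, let $Q_1,Q_2,Q_3$ be disjoint handles with boundaries $e_1,e_2,e_3$, and set $w_{ij}=T_{e_i}T_{e_j}^{-1}$.

\begin{lemma}[Pants pieces]\label{pants}
Let $z_{ij}=z_{ji}$ be three pairwise crossing separating curves such that $z_{ij}$ is disjoint from $e_i$ and $e_j$ and crosses $e_k$, where $\{i,j,k\}=\{1,2,3\}$. Then each of the relations
\[ w_{12}w_{23}w_{31}=1,\qquad w_{21}w_{32}w_{13}=1 \]
prescribes a piece over a pair of pants, with no critical points and with labels $(w_{ij},z_{ij})$.
\end{lemma}

\begin{proof}
Conditions (G1) and (G2) hold with $M_P=\{e_1,e_2,e_3\}$. The monodromy group is abelian and is generated by any two of the boundary monodromies. So an arc between different cuffs has transport $w_{jk}^bw_{ij}^a$, and
\[ i\bigl(w_{jk}^bw_{ij}^a(z_{ij}),z_{jk}\bigr)=i(z_{ij},z_{jk})>0. \]
An essential simple arc from a cuff to itself goes once around another cuff, so its transport is $w_{jk}^{\pm1}w_{ij}^a$. This sends $z_{ij}$ to $T_{e_k}^{\mp1}(z_{ij})$, which crosses $z_{ij}$.
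\end{proof}

\subsection{Twisted gluings}
Take finitely many pieces and match their boundary components in pairs with labels $(w,z)$ and $(w^{-1},z)$, so that the bases form a closed connected surface $\Sigma$. Since $T_z$ commutes with $w$, we may glue the fibrations along each pair by identifying the marked fibers via $T_z^N$. The result is a relatively minimal fibration $f_N$ over $\Sigma$. Its monodromy lies in $\I(\Sigma_g)$, since each $z$ is separating.

The proof of the next proposition is a ping-pong argument with Behrstock's inequality (P3), of the kind used by Clay, Leininger and Mangahas \cite{CLM}. The monodromies of our pieces are not injective, but the argument only needs control over simple arcs.

\begin{proposition}\label{gluing}
Suppose that at least two of the pieces have critical points. Then the $f_N$ with $N$ large fall into infinitely many isomorphism classes and have the following properties.
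\begin{itemize}
\item[(a)] No homotopically nontrivial simple loop in $\Sigma^\circ$ has trivial monodromy.
\item[(b)] Each piece $P$ with critical points has a boundary component $\gamma$ such that, in the marked fiber over $\gamma$, every curve with finite orbit under the monodromy of $f_N$ is disjoint from $z_\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma\subset\Sigma$ be the union of the gluing circles, and let $D$ be the largest of the numbers $i(z_\gamma,M_P)$. By (P1) there is $K\geq K_0$ such that $d_z(x,y)\leq K$ whenever $i(x,y)\leq D$. Let $L$ be the least of the numbers $d_{z_\gamma}(M_P,T_{z_\gamma}^{\pm N}(M_{P'}))$, where $P$ and $P'$ are adjacent along $\gamma$. By (P2), $L\to\infty$ with $N$, and we assume that $L>5K$.

Let $\lambda$ be either a simple loop in $\Sigma^\circ$, or a simple arc that joins two critical values and has its interior in $\Sigma^\circ$. Put $\lambda$ in minimal position with $\Gamma$, and suppose that it meets $\Gamma$. If $\lambda$ is a loop, let it start and end on $\Gamma$. At each point of $\Gamma$ along $\lambda$, record the curve $z_\gamma$. If $\lambda$ is an arc, record also the vanishing cycles at its two ends. Transporting along $\lambda$ to a single fiber, we get a sequence of curves $y_0,\dots,y_s$. Consecutive curves cross, by (G2) and (G3).

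Let $M_i$ be the transported invariant multicurve of the piece that $\lambda$ traverses between $y_i$ and $y_{i+1}$. It meets each of these two curves at most $D$ times. So for $0<i<s$,
\begin{equation}\label{eq:local}
d_{y_i}(y_{i-1},y_{i+1})\geq d_{y_i}(M_{i-1},M_i)-2K\geq L-2K.
\end{equation}
We claim that $y_0$ crosses $y_i$ and that $d_{y_i}(y_0,y_{i-1})\leq K$, for $1\leq i\leq s$. This is clear for $i=1$. If it holds for some $i<s$, then \eqref{eq:local} gives
\begin{equation}\label{eq:global}
d_{y_i}(y_0,y_{i+1})\geq L-3K>2K.
\end{equation}
Hence $y_0$ crosses $y_{i+1}$, and (P3) gives $d_{y_{i+1}}(y_0,y_i)\leq K$. This proves the claim, and with it \eqref{eq:global} for $0<i<s$.

We now prove (a). If the loop $\lambda$ meets $\Gamma$, then $y_s$ is the image of $y_0$ under the monodromy of $\lambda^{\pm1}$. These curves cross, so the monodromy is nontrivial. Otherwise $\lambda$ lies in a piece $P$. If it is parallel to a boundary component, use (G1). If not, consider the arc that runs from a boundary component $\gamma$ to $\lambda$, once around $\lambda$, and back along a parallel path. It is simple and essential in $P^\circ$, so by (G3) its transport moves $z_\gamma$. Hence $\lambda$ has nontrivial monodromy.

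For (b), let $\lambda$ be an arc from a critical value outside $P$ to one inside $P$. Then $y_{s-1}$ is the transport of $z_\gamma$ for some $\gamma\subset\partial P$. A curve with finite orbit is disjoint from the vanishing cycles $y_0$ and $y_s$. If it crossed $y_{s-1}$, we would have $d_{y_{s-1}}(y_0,y_s)\leq 2K$, contrary to \eqref{eq:global}.

Finally, to each simple arc joining two critical values assign the intersection number of the two vanishing cycles that it determines. The least positive number obtained in this way is an isomorphism invariant of the fibration. An arc contained in one piece gives $0$, by (G2). Any other arc gives a positive number, and by \eqref{eq:global} and (P1) these numbers tend to infinity with $N$, uniformly in the arc. So the invariant takes infinitely many values.
\end{proof}

\subsection{Indecomposable Torelli fibrations with $n$ critical points}
It remains to choose the pieces.

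\begin{proof}[Proof of Theorem~\ref{main}]
View $\Sigma_g$ as a sphere with $g$ holes in a row, to which handles $Q_1,\dots,Q_g$ are attached. Let $c_1,\dots,c_{g-1}$ be disjoint curves on the holed sphere, with $c_j$ enclosing the first $j$ holes. All blocks below are chosen to have their boundaries on the holed sphere.

\medskip
\noindent\emph{Case 1: $n\geq 2h-2$.} Let $1\leq r\leq\lfloor(g-1)/2\rfloor$. For each $j\leq r$ we choose a block $W_j$ with handles $Q_{2j}$ and $Q_{2j+1}$. If $2j+1<g$, we can take either the region between $c_{2j-1}$ and $c_{2j+1}$, or a subsurface of it with one boundary component. If $2j+1=g$, we take the genus two subsurface bounded by $c_{g-2}$ that contains these handles. This gives systems of every weight from $r$ to
\[ s_r=\min\{2r,\,g-2\}. \]
They all have the same subsurface $R$. By (C4), the image $z$ of $c_1$ under a high power of a pseudo-Anosov map of $R$ is admissible for all of them. If the even-numbered handles are active, the label is $(w,z)$, with $w$ independent of the weight. If the odd-numbered handles are active, the label is $(w^{-1},z)$.

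Let $m=h-1$. Take one \emph{central} torus piece with $m$ boundary components, weight $v$ and labels $(w,z)$. Attach to it $m$ one-holed torus pieces with label $(w^{-1},z)$ and weights $v_1,\dots,v_m$. The base has genus $h$, and the number of critical points is
\[ mv+v_1+\dots+v_m. \]
For fixed $v$ this takes every integer value in $[m(v+r),m(v+s_r)]$. As $v$ varies, it takes every integer value in $[2mr,2ms_r]$. The real intervals $[r,s_r]$ cover $[1,g-2]$, so every $n$ with $2m\leq n\leq 2m(g-2)$ occurs.

\medskip
\noindent\emph{Case 2: $2\leq n<2h-2$.} For each pair $\{i,j\}\subset\{1,2,3\}$, choose a block with one boundary component and handles $Q_i,Q_j$. Using (C4), choose admissible curves $z_{ij}$ for these three blocks one after another, so that each crosses the boundary of the third handle and crosses the curves chosen before it. This is possible because each earlier curve crosses $\partial Q_i\cup\partial Q_j$. We now have both pants pieces of Lemma~\ref{pants}, and torus pieces of weight one with any label $(w_{ij},z_{ij})$, in which $Q_i$ is active. We abbreviate this label to $ij$.

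Let $m=\lfloor n/2\rfloor$. Take a central torus piece with $m$ boundary components labeled $12$, and attach $m-1$ one-holed tori labeled $21$. The result has base genus $m$, has $2m-1$ critical points, and has one boundary component, labeled $12$.

Gluing the two pants pieces along two pairs of cuffs gives a two-holed torus with labels $21$ and $12$ and with no critical points. Attach a chain of $t\geq0$ of these. If $n$ is even, close up with a one-holed torus labeled $21$. This gives $n$ critical points and base genus $m+t+1$. If $n$ is odd, attach the pants piece labeled $21,32,13$, and close up with one-holed tori labeled $23$ and $31$. This gives $n$ critical points and base genus $m+t+2$. Since $m\leq h-2$, in both cases we can choose $t$ so that the genus is $h$.

\medskip
In either case, Proposition~\ref{gluing} and the Fiber Sum Criterion show that the $f_N$ with $N$ large are fiber sum indecomposable and represent infinitely many isomorphism classes.

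To prove irreducibility, suppose that a curve $x$ has finite orbit. Let $P$ be any of the torus pieces, and transport $x$ to the marked fiber given by Proposition~\ref{gluing}(b). There it is disjoint from $z_\gamma$ and from the vanishing cycles of $P$, and these curves fill $R$. So it lies in one of the handles $Q_i$ of the system of $P$, possibly as its boundary. This handle is not active in $P$. Indeed, on curves in an active handle the monodromy of $P$ acts as a finite index subgroup of the corresponding $\langle A_j,B_j\rangle$, and Lemma~\ref{relation}(c) applies.

The index $i$ is determined by homological data. Either $[x]$ is a nonzero class in $H_1(Q_i)$, or $x$ is separating and splits off $H_1(Q_i)$. Transports between marked fibers act trivially on homology, so $i$ is the same for all torus pieces. But in both cases every handle of the central system is active in some torus piece. This is a contradiction.
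\end{proof}

We remark that the monodromy of the untwisted fibration $f_0$ extends over a handlebody $U$ in which all curves on the holed sphere bound disks. Indeed, each $W_j\setminus Q_j'$, together with the disks bounded by its boundary curves, encloses a solid torus in $U$, and $A_j$ and $B_j$ extend over it by Lemma~\ref{relation}(b). Baykur and Hirose \cite{BH} recently proved the bound \eqref{eq:EK} for fibrations with handlebody monodromy, and realized the values $1\leq n\leq h-1$. Together with their example for $n=1$, the fibrations $f_0$ extend this range to $1\leq n\leq 2(g-2)(h-1)$.

\subsection{Bounds on the number of critical points}
Next we prove the restrictions stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write the monodromy factorization as
\[ T_{c_1}\cdots T_{c_n}[A_1,B_1]\cdots[A_h,B_h]=1, \]
where the $c_i$ now denote separating vanishing cycles and $A_j,B_j\in\I(\Sigma_g)$.

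(1) Each quadratic refinement $q$ of the intersection form on $H_1(\Sigma_g;\Z/2)$ with Arf invariant $0$ determines a Birman--Craggs homomorphism $\I(\Sigma_g)\to\Z/2$. Its value on a separating twist $T_c$ is the Arf invariant of $q$ restricted to either side of $c$ \cite{Johnson}. Choosing $q$ with Arf invariant $1$ on both sides of $c_1$, we see that $T_{c_1}$ is not a product of commutators in $\I(\Sigma_g)$. Thus $n\neq1$.

Morita \cite{Morita} constructed a homomorphism $\K(\Sigma_g)\to\Z$ whose value on the twist about a curve cutting off genus $k$ is $k(g-k)$. If all the $A_j$ and $B_j$ were in $\K(\Sigma_g)$, it would be positive on the left side of the factorization, which is impossible.

(2) Let $b=2h-2$. We prove that $n\leq(g-2)b$ by induction on $g\geq2$, allowing $n=0$. By Mess \cite{Mess}, $\I(\Sigma_2)$ is free on a set of separating twists, one from each conjugacy class. So $n=0$ when $g=2$. Now let $g\geq3$. If $C$ is empty, the hypothesis forces $n=0$. Otherwise choose $x\in C$. By (C3) the monodromy fixes $x$ with its orientation, and $T_x$ commutes with every factor.

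Let $F$ be the result of cutting $\Sigma_g$ along $x$, with boundary components $x_\pm$, and let $n_x$ be the number of $c_i$ equal to $x$. The group $\MCG(F)$ maps onto the stabilizer of the oriented curve $x$, with kernel generated by $T_{x_+}T_{x_-}^{-1}$ \cite[Theorem 3.18]{FM}. So the factorization lifts to
\begin{equation}\label{eq:lift}
\prod_{c_i\neq x}T_{c_i}\ \prod_j[\widetilde A_j,\widetilde B_j]=T_{x_+}^{-m_+}T_{x_-}^{-m_-},\qquad m_++m_-=n_x.
\end{equation}
Cap $F$ with disks and discard the twists that become trivial. On each component we get a factorization in the Torelli group. It again satisfies the hypothesis of (2), with respect to the curves of $C$ that remain essential, because the relevant complementary components change only by the addition of disks and annuli.

Suppose first that $x$ is separating, and that its two sides have genera $g_\pm$ and contain $n_\pm$ of the curves $c_i\neq x$. We claim that
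\[ n_\pm+m_\pm\leq(g_\pm-1)b. \]
If $g_\pm\geq2$, these $n_\pm$ curves remain essential after capping. Then $n_\pm\leq(g_\pm-2)b$ by induction, and $m_\pm\leq b$ by \eqref{eq:section}. If $g_\pm=1$, then $n_\pm=0$, and $m_\pm=0$ because the Torelli group of a one-holed torus is cyclic. Adding the two inequalities gives $n\leq(g-2)b$.

Suppose now that $x$ is nonseparating, so that $m_++m_-=0$. Each $c_i$ has $x_+$ and $x_-$ on the same side. Let $n_0$ be the number of $c_i$ that bound a pair of pants with $x_+$ and $x_-$. The other $c_i$ remain essential after capping, so $n-n_0\leq(g-3)b$ by induction. If we cap only $x_-$, these $n_0$ twists become copies of $T_{x_+}$. Moving them to the right side of \eqref{eq:lift} and applying \eqref{eq:section}, we get $n_0+m_+\leq b$. Likewise $n_0+m_-\leq b$. Hence $n_0\leq b$, and again $n\leq(g-2)b$.

For sharpness, take $f_0$ in Case~1 of the proof of Theorem~\ref{main}, with all weights equal to $g-2$. It has $2(g-2)(h-1)$ critical points, and its vanishing cycles form an invariant multicurve.
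\end{proof}

The same induction shows that if some Torelli fibration over $\Sigma_h$ has $n>2(g-2)(h-1)$, then one of least fiber genus preserves no nonempty multicurve.

\subsection{Homotopy types of the total spaces}
For fixed $(g,h,n)$ our total spaces all have the same homology groups. We distinguish them by their double covers.

\begin{proof}[Proof of Theorem~\ref{homotopy}]
We use Case~1 of the proof of Theorem~\ref{main}. Let $q\colon\Sigma_g\to\Sigma_2$ collapse each handle other than $Q_2$ and $Q_3$ to a point, and let $s=q(\partial Q_2)$. Say that $\phi$ \emph{descends} to $\bar\phi\in\MCG(\Sigma_2)$ if $q\phi\simeq\bar\phi q$.

If $\phi$ is supported in a subsurface on which $q$ is nullhomotopic, then it descends to the identity, as one sees by lifting $q$ on that subsurface to the universal cover of $\Sigma_2$. This applies to the twists about the $\partial W_j$, and to $A_j$ and $B_j$ for $j\geq2$. It also applies to $T_z$, since $z$ bounds a handle in $R$ and $q(R)$ is an annulus.

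The maps $A_1$ and $B_1$ are the identity on the collapsed handles. They descend to maps supported on one side of $s$, and by Lemma~\ref{relation}(b) these are powers of $T_s$. By the last statement of that lemma, we may multiply $A_1$ and $B_1$ by powers of the twist about the passive handle of $W_1$, which descends to $T_s$. Given $p\geq1$, we do this so that $A$ and $B$ descend to the identity in every piece, except that in one of the attached one-holed tori $A$ descends to $T_s^p$. Now take $N$ large enough for the conclusions of Theorem~\ref{main} to hold, and let $X_p$ be the total space of $f_N$.

The monodromy descends to a surjection $\pi_1(\Sigma_h)\to\langle T_s^p\rangle$. Let $Z_p$ be the corresponding $\Sigma_2$-bundle over $\Sigma_h$. The complement of small disks about the critical values retracts to a graph, so over it $q$ extends to a fiberwise map from $X_p$ to $Z_p$.

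We claim that this map extends over the neighborhood $U$ of each singular fiber, with values in $\Sigma_2\times D^2$. The group $\pi_1(U)$ is the quotient of $\pi_1(\partial U)$ by the vanishing cycle and a section over $\partial D^2$. The vanishing cycle dies in $\pi_1(\Sigma_2)$. The image of the section is then central in $\pi_1(\Sigma_2)$, and so it is trivial too. The claim follows because $\Sigma_2$ is aspherical. We obtain a map $X_p\to Z_p$ of degree one.

The bundle $Z_p$ retracts onto the mapping torus of $T_s^p$. In a double cover of $\Sigma_2$ that is nontrivial on both sides of $s$, the curve $s$ lifts to two homologous nonseparating curves $s_1,s_2$. So the mapping torus of $T_s^p$ is double covered by that of $(T_{s_1}T_{s_2})^p$, whose first homology has torsion subgroup $\Z/2p$. Pull this cover back to $Z_p$ and then to $X_p$. Retractions and degree one maps induce split surjections on homology. Hence $X_p$ has a double cover whose first homology contains an element of order $2p$. A closed manifold has only finitely many double covers, so the $X_p$ represent infinitely many homotopy types.

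For the last statement we argue as in \cite[Corollary 2]{BH}. We have $c_1^2(X_p)=8(g-1)(h-1)-n$, whereas a relatively minimal holomorphic fibration satisfies the Parshin--Arakelov inequality $c_1^2\geq 8(g-1)(h-1)$; see \cite{Li}. So our fibrations are not holomorphic. Being indecomposable, they are not fiber sums of holomorphic ones.
\end{proof}

\section{Construction of surface bundles}

The bundles in \cite{BM} have injective monodromy, but the Fiber Sum Criterion asks only that no separating simple loop be killed. We take advantage of this by using the splitting homomorphisms of Heegaard splittings, which go back to Stallings \cite{Stallings}. Their target is a product of two free groups, and there is room for such a product already in genus three.

\begin{proof}[Proof of Theorem~\ref{bundles}]
Let $g\geq3$. The surface $\Sigma_g$ is a ring of $g-1$ two-holed tori, so it contains two disjoint essential two-holed tori $Y_1$ and $Y_2$. In each $Y_i$ choose two crossing curves that bound handles in $Y_i$. The twists about them lie in $\I(\Sigma_g)$, and they generate a free group of rank two because the curves meet at least twice \cite[Theorem 3.14]{FM}. The $k$th term of the lower central series of this group is a nonabelian free subgroup of $\N_k(\Sigma_g)$. Choose in it a free subgroup $F_i$ of rank $h$. The groups $F_1$ and $F_2$ commute and have trivial centers, so they generate a copy of $F_1\times F_2$ in $\N_k(\Sigma_g)$.

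For each $h\geq2$ there is a Heegaard splitting $U_1\cup_{\Sigma_h}U_2$ in which no essential curve of $\Sigma_h$ bounds a disk in both handlebodies \cite{Hempel}. The inclusions induce a homomorphism
\[ \pi_1(\Sigma_h)\to\pi_1(U_1)\times\pi_1(U_2)\cong F_1\times F_2\leq\N_k(\Sigma_g). \]
By Dehn's lemma its kernel contains no essential simple loop. The bundle with this monodromy is therefore fiber sum indecomposable.

Now let $g=2$. Since $\I(\Sigma_2)$ is free \cite{Mess}, any monodromy $\pi_1(\Sigma_h)\to\I(\Sigma_2)$ is induced by a map from $\Sigma_h$ to a graph. Make this map transverse to the midpoints of the edges. Their preimages cut $\Sigma_h$ into regions on which the monodromy is trivial. Either one of the cutting circles is essential, or one of the regions has genus $h$. In both cases some essential simple loop has trivial monodromy. If this loop is nonseparating, the boundary of a handle containing it also has trivial monodromy, and is essential since $h\geq2$. So the bundle is fiber sum decomposable.
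\end{proof}

\end{document}
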